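\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of optimally sparse approximation\\ by compactly supported 3D shearlets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider functions of three variables that are $C^\beta$ apart from a piecewise $C^\alpha$ discontinuity surface, where $1<\alpha\le\beta\le2$. Kutyniok, Lemvig, and Lim showed that compactly supported hybrid shearlet frames approximate such functions with squared $N$-term error $O(N^{-\alpha/2})$, up to a small power of $N$ if $\alpha<2$ and a factor $(\log N)^2$ if $\alpha=2$. We give a short, self-contained proof, based on the divergence theorem and one mean square estimate for a small piece of surface. The proof needs weaker assumptions on the generators, and it yields the rate $N^{-\alpha/2}$ with no additional factor.
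\end{abstract}

\noindent\textbf{Key words.} shearlets, cartoon-like images, non-linear approximation, surface measures

\noindent\textbf{AMS subject classifications.} Primary: 42C40, Secondary: 42C15, 41A30

\section{Introduction}

Volume data often consist of smooth regions separated by interfaces, and the cost of storing such data is governed by the interfaces. Shearlets are designed for this situation. Their elements are thin plates of many orientations, so that few of them are needed to cover a surface. The standard test of such a system, going back to \cite{Don01,CD04}, is the decay of its $N$-term approximation error on cartoon-like images. This paper is concerned with that test in dimension three.

\subsection{Sparse approximation and optimality}
Let $f$ be $C^\beta$ apart from a piecewise $C^\alpha$ surface, $1<\alpha\le\beta\le2$, and let $f_N$ be built from the $N$ largest coefficients of $f$ in a compactly supported hybrid shearlet frame. Under decay conditions on the Fourier transforms of the generators, Kutyniok, Lemvig, and Lim \cite[Theorems 6.1 and 6.2]{KLL12} obtained
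\begin{equation}\label{eq:old}
\|f-f_N\|_{2}^2\lesssim
\begin{cases}N^{-\alpha/2+\tau},&\alpha<2,\\ N^{-1}(\log N)^2,&\alpha=2,\end{cases}
\qquad
\tau=\frac{3(2-\alpha)(\alpha-1)(\alpha+2)}{2(9\alpha^2+17\alpha-10)},
\end{equation}
together with the bounds $n^{-(\alpha+2)/4+\tau/2}$ and $n^{-1}\log n$, respectively, for the $n$th largest coefficient. They also showed that no dictionary with polynomial depth search improves on the exponent $(\alpha+2)/4$ \cite[\S3]{KLL12}, and asked whether $\tau$ can be removed \cite[\S11.3]{KLL12}. Theorem~\ref{thm:main} below contains both of their approximation theorems, with neither $\tau$ nor the logarithm.

\subsection{Averaging over shears}
The proof in \cite{KLL12} bounds each coefficient near the surface separately. This calls for truncation and linearization of the surface, the Fourier slice theorem, three cases for the normal direction, and four further cases for edges and corners. The smooth part is treated by fractional Sobolev estimates that rest on the frame bound computations of that paper.

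We use none of these steps. Integrating by parts turns every coefficient into a surface integral, up to a negligible error. For each small piece of the surface, we count the shearlets that are nearly tangent to it, and we bound the sum of squares of all remaining coefficients at once by Plancherel's theorem. This one estimate holds for every position of the tangent plane, and edges enter it only through the area of their neighborhoods.

\subsection{Other approaches and sources of the method}
The strategy of \cite{KLL12} extends that of \cite{KL11} in dimension two, and the case $\alpha=2$ is surveyed in \cite{KLLsurvey}. For band-limited 3D shearlets and $C^2$ surfaces, Guo and Labate \cite{GL12} proved the bound $N^{-1}(\log N)^2$ with the X-ray transform. Flinth and Sch\"afer \cite{FS16} deduced from it almost optimal rates for systems of molecules. We know of no earlier proof of the loss-free rate for these classes.

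Several of our ingredients are borrowed. Cutting the singularity into fragments and estimating their Fourier transforms in $L^2$ is the method of Cand\`es and Donoho \cite{CD04}. Grohs, Keiper, Kutyniok, and Sch\"afer \cite{GKKS16} adapted it to H\"older curves in the plane by means of finite differences. The divergence theorem is used for the continuous shearlet transform in \cite{GL11}, and mean square decay over directions is a classical theme for Fourier transforms of sets, see \cite{BHI03}. Our periodization step is the usual one from \cite[\S3.3.2]{Dau92}. Antiderivatives of the generator, the elementary sum over shears, and the count of translates all have counterparts in \cite[\S\S5, 7, 9]{KLL12}. Everything we need from these sources is proved below.

\subsection{Outline}
Sections~\ref{sec:class} and~\ref{sec:system} describe the images and the shearlets, and Section~\ref{sec:main} states the theorem. Its proof occupies Sections~\ref{sec:volume} to~\ref{sec:proof}. Section~\ref{sec:ext} records two extensions.

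\subsection{Notation}
We write $\hat g(\xi)=\int g(x)e^{-2\pi i x\cdot\xi}\,dx$ and $\br{x}=1+|x|$. Lebesgue measure is denoted by $|\cdot|$ and cardinality by $\#$. For $0<s\le1$, $[g]_s$ is the H\"older seminorm of order $s$. For $1<\alpha\le2$, the space $C^\alpha(\R^n)$ is defined by the norm $\|g\|_\infty+\|\nabla g\|_\infty+[\nabla g]_{\alpha-1}$. Thus for $\alpha=2$ we only require a Lipschitz gradient. Constants in $\lesssim$ and $O(\cdot)$ may depend on the shearlet system, on the set $B$ below, and on a bound for the norms of $f_0$ and $f_1$, but never on an index or a threshold.

\section{The class of 3D cartoon-like images}\label{sec:class}

A \emph{chart} is a map
\[
X\colon\R^2\to\R^3,\qquad X(u)=U\bigl(E(u),u_1,u_2\bigr)^T,
\]
with $U$ an orthogonal matrix and $E\in C^\alpha(\R^2)$ real-valued. A \emph{$C^\alpha$ surface} is a set that coincides, near each of its points, with the image of a chart. A \emph{patch} is a compact subset of a $C^\alpha$ surface whose relative boundary lies in finitely many curves of finite length, called \emph{edges}. A closed $C^\alpha$ surface is a patch without edges.

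\begin{definition}\label{def:class}
Let $\alpha,\beta\in(1,2]$. The class $\cE^\beta_{\alpha,L}(\R^3)$ consists of the functions $f=f_0+f_1\chi_B$, where $f_0,f_1\in C^\beta(\R^3)$, both $\supp f_0$ and $B$ lie in $[0,1]^3$, and $\partial B$ is a union of $L$ patches that meet only at points of their edges.
\end{definition}

In \cite{KLL12} the set $B$ is introduced through a radius function in spherical coordinates. What it means there for $\partial B$ to be a (piecewise) $C^\alpha$ surface is made explicit in \cite[\S\S8, 10]{KLL12}: the pieces are locally $C^\alpha$ graphs, and they meet in $C^\alpha$ curves. We adopt this meaning, so a degenerate parametrization, such as one producing a cone point at a pole, is not regarded as a $C^\alpha$ surface. We do not require star-shapedness, smooth edges, or any bound on the angles between patches.

The geometry of $B$ will be used only through the divergence theorem. Call a bounded, compactly supported function $b$ on $\R^2$ a \emph{density} if there is a finite union $\Gamma\subset\R^2$ of curves of finite length, possibly empty, such that
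\begin{equation}\label{eq:density}
|b(u)-b(u')|\lesssim|u-u'|^{\alpha-1}\quad\text{whenever the segment $[u,u']$ misses $\Gamma$.}
\end{equation}

\begin{lemma}\label{lem:gauss}
For $B$ as in Definition~\ref{def:class}, there are finitely many charts $X_l$ and densities $b_l$ such that
\[
\int_B\partial_1F\,dx=\sum_l\int_{\R^2}F(X_l(u))\,b_l(u)\,du\qquad\text{for all }F\in C^1_c(\R^3).
\]
\end{lemma}

\begin{proof}
Near a point off the edges, $\partial B$ is a graph and $\chi_B$ is constant on either side of it. Let $\nu$ be the outer unit normal there, or $\nu=0$ if the two constants agree. The divergence theorem gives $\int_B\partial_1F=\int_{\partial B}F\nu_1\,dS$ if $F$ vanishes near the edges. The same follows for all $F$ by cutting off the $r$-neighborhood of the edges and letting $r\to0$, since this neighborhood has volume $O(r^2)$ and the cutoff has gradient $O(1/r)$.

Now split the integral over each patch by a smooth partition of unity subordinate to charts. A member $\omega$ of the partition contributes the weight $b=\kappa b_0$, where $b_0$ is $\omega\circ X$ times the first coordinate of $U(1,-\nabla E)^T$, and $\kappa$ takes the values $0,\pm1$. Let $\Gamma$ be the projection of the edges to the $u$-plane. Then $[b_0]_{\alpha-1}<\infty$, and $\kappa$ is locally constant on $\{b_0\ne0\}\setminus\Gamma$. On a segment missing $\Gamma$, either $\kappa$ is constant or $b_0$ has a zero, and \eqref{eq:density} follows in both cases.
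\end{proof}

\section{Hybrid shearlet systems}\label{sec:system}

Fix $\alpha\in(1,2]$ and $c=(c_1,c_2)\in(0,\infty)^2$. At scale $j\ge0$ we abbreviate
\[
h=2^{-j/2},\qquad a=h^\alpha,\qquad R=h/a,\qquad\text{so that}\quad 1\le R\le h^{-1}.
\]
The shears are the $k\in\Z^2$ with $|k_1|,|k_2|\le\lceil R\rceil$. Put $n_k=(R,k_1,k_2)^T$, so that $|n_k|\le3R$, and define
\[
T_kx=h^{-1}(n_k\cdot x,\;x_2,\;x_3)^T,\qquad \det T_k=(ah^2)^{-1}.
\]
This is the matrix $S_kA_{2^j}$ of \cite{KLL12}. Let $\Lambda_j$ be the set of all $\lambda=(j,k,m)$ with $k$ a shear and $m\in\diag(c_1,c_2,c_2)\Z^3$. For any function $\vartheta$ we write $\vartheta^\lambda(x)=\vartheta(T_kx-m)$. If $\vartheta$ has compact support, then $\vartheta^\lambda$ is supported in a plate of diameter $O(h)$ and thickness $O(a)$ with normal $n_k$.

\begin{definition}
The \emph{pyramid-adapted hybrid shearlet system} $SH(\phi,\psi,\tilde\psi,\breve\psi;c,\alpha)$ consists of the translates $\phi(\cdot-m)$, $m\in c_1\Z^3$, the functions
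\[
\psi_\lambda=(ah^2)^{-1/2}\psi^\lambda,\qquad \lambda\in\Lambda_j,\quad j\ge0,
\]
and the two families formed in the same way from $\tilde\psi$ and $\breve\psi$, with $x_2$ and $x_3$, respectively, in the role of $x_1$.
\end{definition}

Our assumption on $\psi$ is that it has compact support and that, for some $\delta\ge5$ and $\gamma\ge4$,
\begin{equation}\label{eq:feasible}
|\hat\psi(\xi)|\lesssim\min\{1,|\xi_1|^\delta\}\prod_{i=1}^3\min\{1,|\xi_i|^{-\gamma}\}.
\end{equation}
Set $\Omega(\eta)=(\br{\eta_1}\br{\eta_2}\br{\eta_3})^{-4/3}$.

\begin{lemma}\label{lem:theta}
Such a function $\psi$ equals $\partial_1^2\theta$, where both $\vartheta=\theta$ and $\vartheta=\partial_1\theta$ belong to $C_c^1(\R^3)$ and satisfy
\begin{equation}\label{eq:theta}
|\hat\vartheta(\eta)|\lesssim\min\{1,|\eta_1|\}^3\,\Omega(\eta)^3.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:feasible}, $\psi$ is $C^1$, and $\hat\psi$ and $\partial_1\hat\psi$ vanish on $\{\xi_1=0\}$. Hence $\int\psi\,dx_1=\int x_1\psi\,dx_1=0$ for all $x_2,x_3$. Therefore $\theta(x)=\int_{-\infty}^{x_1}(x_1-s)\psi(s,x_2,x_3)\,ds$ has compact support, and \eqref{eq:theta} follows from $\hat\psi=(2\pi i\eta_1)^2\hat\theta$.
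\end{proof}

\section{Optimal sparsity of hybrid shearlets}\label{sec:main}

\subsection{The approximation theorem}
Let $(c_n^*)_{n\ge1}$ be the inner products of $f$ with the elements of the shearlet system, arranged by decreasing modulus. If the system is a frame, $f_N$ denotes the sum of the corresponding first $N$ terms in the expansion of $f$ in the canonical dual frame.

\begin{theorem}\label{thm:main}
Let $1<\alpha\le\beta\le2$, and let $\phi,\psi,\tilde\psi,\breve\psi\in L^2(\R^3)$ have compact support. Assume that $\psi$ satisfies \eqref{eq:feasible}, and that $\tilde\psi$ and $\breve\psi$ do so with $\xi_2$ and $\xi_3$, respectively, in the role of $\xi_1$. Then every $f\in\cE^\beta_{\alpha,L}(\R^3)$ satisfies
\[
|c_n^*|\lesssim n^{-(\alpha+2)/4}\qquad(n\ge1).
\]
If $SH(\phi,\psi,\tilde\psi,\breve\psi;c,\alpha)$ is a frame for $L^2(\R^3)$, then also
\[
\|f-f_N\|_2^2\lesssim N^{-\alpha/2}\qquad(N\ge1).
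\]
\end{theorem}

Condition (i) of \cite[Theorems 6.1 and 6.2]{KLL12} is \eqref{eq:feasible} with $\delta>8$ and $\gamma\ge4$, so both theorems follow. Their further conditions on derivatives of Fourier transforms are not needed.

\subsection{Organization of the proof}
Put
\[
p=\frac4{\alpha+2},\qquad q=\frac6{2\alpha+3},\qquad\text{and note that}\quad p\ge1,\quad q<p.
\]
We will show that $O(\eps^{-p})$ coefficients exceed $\eps$ in modulus. Only finitely many translates of $\phi$ meet $[0,1]^3$, and the image class is invariant under permutations of the coordinates. It therefore suffices to treat the $\psi_\lambda$. Since $C^\beta\subset C^\alpha$, we may take $\beta=\alpha$. Since $\bar\psi$ also satisfies \eqref{eq:feasible}, we may omit complex conjugates. The coefficients are then
\begin{equation}\label{eq:d}
2^{-j/p}d_\lambda,\qquad\text{where}\quad d_\lambda=\frac1{ah^2}\int f\,\psi^\lambda\,dx.
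\end{equation}
As $|d_\lambda|\le\|f\|_\infty\|\psi\|_1$, we can normalize $f$ so that $|d_\lambda|\le1$.

Section~\ref{sec:volume} replaces the $d_\lambda$ by \emph{surface coefficients}
\begin{equation}\label{eq:s}
s_\lambda=h^{-2}\int_{\R^2}\vartheta^\lambda(X(u))\,b(u)\,du,\qquad\lambda\in\Lambda_j,
\end{equation}
where $X$ is a chart, $b$ is a density, and $\vartheta\in\{\theta,\partial_1\theta\}$. Section~\ref{sec:surface} counts the large surface coefficients at one scale, and Section~\ref{sec:proof} adds up the scales. If $\partial B$ has no edges, then $\Gamma$ is empty and all terms involving it can be ignored.

\section{Reduction to the discontinuity surface}\label{sec:volume}

\begin{lemma}\label{lem:reduce}
There are constants $M$ and $C_0$ such that, at each scale $j$, there are $M$ families $s^{(1)},\dots,s^{(M)}$ of the form \eqref{eq:s} with
\[
\bigl|d_\lambda-s^{(1)}_\lambda-\dots-s^{(M)}_\lambda\bigr|\le C_0a^\alpha\qquad(\lambda\in\Lambda_j).
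\]
The charts, the sets $\Gamma$, and the bounds on the densities and their supports do not depend on $j$.
\end{lemma}

\begin{proof}
For $i=0,1$, let $g_i$ be the convolution of $f_i$ with a standard even mollifier of width $a$. Since $f_i\in C^\alpha$,
\[
\|g_i\|_{C^\alpha}\lesssim1,\qquad \|f_i-g_i\|_\infty+a^2\|\nabla^2g_i\|_\infty\lesssim a^\alpha.
\]
Using $a\,\partial_1(\vartheta^\lambda)=(\partial_1\vartheta)^\lambda$ and $\psi=\partial_1^2\theta$, we find
\[
g_i\psi^\lambda=a\,\partial_1F_i+a^2(\partial_1^2g_i)\,\theta^\lambda,
\qquad F_i=g_i\,(\partial_1\theta)^\lambda-a(\partial_1g_i)\,\theta^\lambda.
\]
The functions $\psi^\lambda$ and $\theta^\lambda$ have $L^1$ norm $O(ah^2)$, and $\int_{\R^3}\partial_1F_0=0$. Consequently
\[
d_\lambda=h^{-2}\int_B\partial_1F_1\,dx+O(a^\alpha).
\]
Now apply Lemma~\ref{lem:gauss}. The resulting weights are $(g_1\circ X_l)b_l$ and $-(a\,\partial_1g_1\circ X_l)b_l$. They are densities with uniform bounds, because $g_1$ and $a\,\partial_1g_1$ are bounded and Lipschitz uniformly in $j$.
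\end{proof}

\section{Analysis of the surface coefficients}\label{sec:surface}

Fix a scale $j$ and a family \eqref{eq:s}. Choose a smooth $w$, supported in $[-1,1]^2$, with $\sum_{z\in\Z^2}w(\cdot-z)=1$. Then $s_\lambda=\sum_zs_{\lambda,z}$, where
\[
s_{\lambda,z}=\int\vartheta^\lambda(X_z(u))\,w(u)b_z(u)\,du,\qquad
X_z(u)=X(hz+hu),\quad b_z(u)=b(hz+hu).
\]
We first fix $z$. Let $D$ be the $3\times2$ Jacobian matrix of $X$ at $hz$, and let $v$ be the first column of $U$. Then
\begin{equation}\label{eq:taylor}
X_z(u)=X_z(0)+hDu+aE_z(u)\,v,
\end{equation}
where $E_z(u)=a^{-1}\bigl(E(hz+hu)-E(hz)-h\nabla E(hz)\cdot u\bigr)$. Because $a=h^\alpha$, we have $[\nabla E_z]_{\alpha-1}=[\nabla E]_{\alpha-1}$. Since $E_z$ and $\nabla E_z$ vanish at $0$, both are $O(1)$ on $[-1,1]^2$. The form of a chart also gives
\[
|u|\le|Du|\lesssim|u|,\qquad|\det(v,D)|=1.
\]
We call $|D^Tn_k|$ the \emph{tilt} of the shear $k$. It measures how far the plate is from being parallel to the tangent plane, and it is always $O(R)$.

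\subsection{Shearlets of small tilt}

\begin{lemma}\label{lem:count}
For $K\ge1$, there are $O(K^3)$ indices $\lambda\in\Lambda_j$ with $|D^Tn_k|\le K$ and $s_{\lambda,z}\ne0$. In particular, $s_{\lambda,z}\neq0$ for only $O(R^3)$ indices.
\end{lemma}

\begin{proof}
If $|D^Tn_k|\le K$, then by \eqref{eq:taylor} the set $T_kX_z([-1,1]^2)$ lies in a box with sides $O(K)$, $O(1)$, $O(1)$. So only $O(K)$ translates $m$ contribute.

It remains to see that there are $O(K^2)$ such shears. This is trivial if $K\ge R/2$, so let $K<R/2$. Each such $n_k$ lies within distance $K$ of the line $\ell=\ker D^T$. Its projection onto $\ell$ has length at most $3R$ and first coordinate at least $R/2$. Hence, if there is such a shear at all, $\ell$ has a unit direction vector with first coordinate at least $1/6$. The points of the plane $\{\xi_1=R\}$ within distance $K$ of $\ell$ then lie in a disc of radius $6K$.
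\end{proof}

\subsection{Shearlets of large tilt}
The following lemma is the main estimate. The influence of the edges is measured by the area
\[
e_z(K)=\bigl|\{u\in[-2,2]^2:\dist(hz+hu,\Gamma)\le h/K\}\bigr|.
\]

\begin{lemma}\label{lem:tail}
For $K\ge1$,
\[
\sum_{k:\,|D^Tn_k|>K}\ \sum_m|s_{\lambda,z}|^2\lesssim K^{-2\alpha}+e_z(K).
\]
\end{lemma}

\begin{proof}
We may assume $K\lesssim R$, since otherwise the sum is empty. Let
\[
I(\xi)=\int e^{2\pi i\xi\cdot X_z(u)}w(u)b_z(u)\,du .
\]
We use the frequency coordinates $\sigma=a\,v\cdot\xi\in\R$ and $\zeta=hD^T\xi\in\R^2$, for which $d\sigma\,d\zeta=ah^2\,d\xi$. By \eqref{eq:taylor},
\[
|I(\xi)|=|\widehat{G_\sigma}(-\zeta)|,\qquad G_\sigma=H_\sigma b_z,\quad H_\sigma=w\,e^{2\pi i\sigma E_z}.
\]

\emph{Step 1: the sum over translates.} Fourier inversion gives
\[
s_{\lambda,z}=\int\hat\vartheta(\eta)\,I(T_k^T\eta)\,e^{-2\pi i m\cdot\eta}\,d\eta.
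\]
Periodize over the dual of the translation lattice, apply Parseval's identity, and then apply the Cauchy--Schwarz inequality with the weight $\Omega$, whose periodization is bounded. With $\rho=\min\{1,|\eta_1|\}$, this and \eqref{eq:theta} yield
\begin{equation}\label{eq:step1}
\sum_m|s_{\lambda,z}|^2\lesssim\int\frac{|\hat\vartheta(\eta)|^2}{\Omega(\eta)}\,|I(T_k^T\eta)|^2\,d\eta
\lesssim\iint\rho^6\,\Omega(\eta)^5\,|\widehat{G_\sigma}(-\zeta)|^2\,d\zeta\,d\sigma .
\end{equation}
In the last integral we substituted $\xi=T_k^T\eta$, so that $d\eta=ah^2d\xi=d\sigma\,d\zeta$. Explicitly,
\begin{equation}\label{eq:eta}
h\xi=\eta_1n_k+(0,\eta_2,\eta_3)^T,\qquad
\eta=(a\xi_1,\;h\xi_2-k_1a\xi_1,\;h\xi_3-k_2a\xi_1)^T.
\end{equation}

\emph{Step 2: the sum over shears.} Fix $\xi$ with $\xi_1\ne0$, and let $k$ have tilt greater than $K$. Applying $R^{-1}v^T$ and $D^T$ to the first identity in \eqref{eq:eta}, we get
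\[
|\sigma|\lesssim|\eta|\qquad\text{and}\qquad K|\eta_1|\lesssim|\zeta|+|\eta|.
\]
Thus $\rho\lesssim\min\{1,|\zeta|/K\}+|\eta|/K$. Since $\Omega(\eta)^4\le\br{\eta}^{-16/3}$, it follows that
\[
\rho^4\,\Omega(\eta)^4\lesssim\br{\sigma}^{-16/3}\min\{1,|\zeta|/K\}^4+\br{\sigma}^{-4/3}K^{-4},
\]
and the right-hand side does not depend on $k$. The remaining factor satisfies $\sum_{k}\rho^2\,\Omega(\eta)\lesssim1$, by the second identity in \eqref{eq:eta} and the bound $\sum_{l\in\Z}\br{x-ly}^{-4/3}\lesssim1+|y|^{-1}$. Finally, $\|G_\sigma\|_2\lesssim1$. Summing \eqref{eq:step1} over $k$, we therefore bound the sum in the lemma by a constant times
\begin{equation}\label{eq:step2}
K^{-4}+\int_\R\br{\sigma}^{-16/3}\int_{\R^2}\min\{1,|\zeta|/K\}^4\,|\widehat{G_\sigma}(\zeta)|^2\,d\zeta\,d\sigma.
\end{equation}

\emph{Step 3: second differences.} The operator $\Delta_y^2G(u)=G(u+y)-2G(u)+G(u-y)$ has Fourier multiplier $-4\sin^2(\pi y\cdot\zeta)$. The mean of $\sin^4(\pi y\cdot\zeta)$ over $|y|\le1/K$ is comparable to $\min\{1,|\zeta|/K\}^4$. By Plancherel's theorem, the inner integral in \eqref{eq:step2} is thus at most a constant times $\sup_{|y|\le1/K}\|\Delta_y^2G_\sigma\|_2^2$. For such $y$, the function
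\[
\Delta_y^2G_\sigma(u)=b_z(u)\,\Delta_y^2H_\sigma(u)+\sum_\pm H_\sigma(u\pm y)\bigl(b_z(u\pm y)-b_z(u)\bigr)
\]
is $O(1)$ and is supported in $[-2,2]^2$. Its first term is $O(\br{\sigma}^2K^{-\alpha})$, because $\|H_\sigma\|_{C^\alpha}\lesssim\br{\sigma}^2$. Outside a set of area $e_z(K)$, condition \eqref{eq:density} bounds the other terms by a constant times
\[
(h/K)^{\alpha-1}=R^{-1}K^{1-\alpha}\lesssim K^{-\alpha}.
\]
Hence $\|\Delta_y^2G_\sigma\|_2^2\lesssim\br{\sigma}^4K^{-2\alpha}+e_z(K)$. Inserting this in \eqref{eq:step2} proves the lemma, since $\br{\sigma}^{-4/3}$ is integrable and $K^{-4}\le K^{-2\alpha}$.
\end{proof}

\subsection{The number of large coefficients at one scale}

\begin{proposition}\label{prop:scale}
For $0<t\le1$,
\[
\#\{\lambda\in\Lambda_j:|s_\lambda|>t\}\lesssim h^{-2}t^{-q}+\min\{h^{-4},\,h^{-1}t^{-3/2}\}.
\]
\end{proposition}

\begin{proof}
The support of $\vartheta^\lambda$ has diameter $O(h)$, and $|X(u)-X(u')|\ge|u-u'|$. So for each $\lambda$, only $O(1)$ of the numbers $s_{\lambda,z}$ are nonzero. Hence $|s_\lambda|>t$ implies $|s_{\lambda,z}|>t/C$ for some $z$, with a fixed constant $C$. Let $N_z$ be the number of $\lambda$ with $|s_{\lambda,z}|>t/C$. Lemmas~\ref{lem:count} and~\ref{lem:tail} and Chebyshev's inequality give
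\begin{equation}\label{eq:Nz}
N_z\lesssim K^3+t^{-2}\bigl(K^{-2\alpha}+e_z(K)\bigr)\qquad\text{for every }K\ge1.
\end{equation}

Let $Z=\{z:\dist(hz,\Gamma)\le4h\}$. If $z\notin Z$, then $e_z(K)=0$, and the choice $K=t^{-2/(2\alpha+3)}$ gives $N_z\lesssim t^{-q}$. Only $O(h^{-2})$ of the functions $wb_z$ are nonzero, which accounts for the first term.

The $r$-neighborhood of $\Gamma$ has area $O(r)$ for bounded $r$. Therefore $\#Z\lesssim h^{-1}$ and $\sum_ze_z(K)\lesssim h^{-2}\cdot h/K$. Taking $K=t^{-1/2}$ in \eqref{eq:Nz}, we obtain
\[
\sum_{z\in Z}N_z\lesssim h^{-1}\bigl(K^3+t^{-2}K^{-1}\bigr)\lesssim h^{-1}t^{-3/2}.
\]
By Lemma~\ref{lem:count}, this sum is also $O(h^{-1}R^3)$, and $h^{-1}R^3\le h^{-4}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\eps>0$ and $t_j=2^{j/p}\eps$, so that
\begin{equation}\label{eq:t}
h^{-2}t_j^{-p}=\eps^{-p}.
\end{equation}
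By \eqref{eq:d}, we have to count the $\lambda\in\Lambda_j$ with $|d_\lambda|>t_j$, and only scales with $t_j<1$ contribute.

\emph{Scales with $t_j\le2C_0a^\alpha$.} Here we count all nonzero coefficients. The set $T_k[0,1]^3$ lies in a box with sides $O(1/a)$, $O(1/h)$, $O(1/h)$, so there are $O(R^2/(ah^2))=O(a^{-3})$ of them at scale $j$. Since
\[
2+p\alpha^2-3\alpha=\frac{(2-\alpha)^2}{\alpha+2}\ge0,
\]
equation \eqref{eq:t} gives $\eps^p\lesssim h^{2+p\alpha^2}\le h^{3\alpha}=a^3$. The numbers $a^{-3}$ grow geometrically in $j$, so these scales contribute $O(\eps^{-p})$ indices in total.

\emph{Scales with $2C_0a^\alpha<t_j<1$.} By Lemma~\ref{lem:reduce}, $|d_\lambda|>t_j$ forces $|s^{(i)}_\lambda|>t_j/(2M)$ for some $i$. Put $r_j=t_j/h^2$. By Proposition~\ref{prop:scale}, the number of such $\lambda$ is at most a constant times
\[
h^{-2}t_j^{-q}+h^{-2}t_j^{-1}\min\{r_j,r_j^{-1/2}\}
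\le\eps^{-p}\Bigl(t_j^{\,p-q}+\min\{r_j,r_j^{-1/2}\}\Bigr),
\]
where we used \eqref{eq:t}, $t_j<1$, and $p\ge1$. Both $t_j$ and $r_j$ are increasing geometric sequences, and $p>q$. The sum of the last bracket over all $j$ with $t_j<1$ is therefore bounded independently of $\eps$.

Thus $O(\eps^{-p})$ coefficients exceed $\eps$, which means that $|c_n^*|\lesssim n^{-1/p}=n^{-(\alpha+2)/4}$. If the system is a frame with lower bound $A$, then its canonical dual has upper bound $1/A$, and
\[
\|f-f_N\|_2^2\le\frac1A\sum_{n>N}|c_n^*|^2\lesssim N^{1-2/p}=N^{-\alpha/2}.
\]
This proves Theorem~\ref{thm:main}.\qed

\section{Extensions}\label{sec:ext}

\subsection{Less smoothness away from the surface}
Theorem~\ref{thm:main} remains true for $1<\beta<\alpha$, provided that $\beta\ge\alpha-(2-\alpha)^2/(4\alpha)$. Indeed, the proof of Lemma~\ref{lem:reduce} then gives the error $C_0a^\beta$, and $g_1$ and $a\,\partial_1g_1$ are still uniformly Lipschitz. The first case in Section~\ref{sec:proof} now requires $2+p\alpha\beta\ge3\alpha$, which is the stated condition. Nothing else changes.

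\subsection{Several regions}
The bound $O(\eps^{-p})$ on the number of coefficients exceeding $\eps$ is preserved under finite sums. Hence Theorem~\ref{thm:main} also holds for $f=f_0+\sum_{i=1}^{J}f_i\chi_{B_i}$, with each $f_i$ and $B_i$ as in Definition~\ref{def:class}, however the boundaries of the different $B_i$ intersect.

\end{document}
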